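\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\edim}{\operatorname{e-dim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Bing and Krasinkiewicz maps into $ANR$'s]
{Bing and Krasinkiewicz maps into arbitrary complete $ANR$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete metric $ANR$-space $M$ is a
Krasinkiewicz space, and that $M$ is a free space if and only if it
has no isolated points. Consequently, for every perfect surjection
$f\colon X\to Y$ of metric spaces, almost all maps $g\colon X\to M$,
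in the source limitation topology, are Krasinkiewicz maps on every
fiber of $f$. They are also Bing maps on every fiber if $M$ has no
isolated points. For compact domains the same holds when $M$ is a
complete $LC^{n-1}$-space and either the domain or $M$ has dimension
at most $n$. An application to extensional dimension is included.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are metrizable, maps are continuous, and complete
means completely metrizable. We write $\I=[0,1]$. The set $C(X,M)$ of
maps from $X$ to $M$ carries the source limitation topology.

This paper determines the complete $ANR$-spaces for which the
parametric theorems of Valov \cite{v1} hold. A map $g\colon X\to M$
of a compactum is a {\em Krasinkiewicz map} \cite{ll} if each
continuum on which $g$ is not constant contains a component of some
fiber of $g$. It is a {\em Bing map} \cite{lev} if every continuum
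lying in a fiber of $g$ is indecomposable. Equivalently, of any two
intersecting continua in a fiber, one contains the other. One calls
$M$ a {\em Krasinkiewicz space} \cite{mv} (resp., a {\em free space}
\cite{kr}) if the Krasinkiewicz (resp., Bing) maps are dense in
$C(X,M)$ for all compacta $X$. Theorems 1.1 and 1.2 of \cite{v1} say
the following.

\begin{itemize}
\item[(V)] Let $f\colon X\to Y$ be a perfect surjection and $M$ a
complete $ANR$ which is a Krasinkiewicz (resp., free) space. Then
there is a dense $G_\delta$-set in $C(X,M)$ whose members restrict
to Krasinkiewicz (resp., Bing) maps on all fibers of $f$.
\end{itemize}

We show first that the Krasinkiewicz assumption can be deleted.

\begin{thm}\label{T1}
Let $M$ be any complete $ANR$-space and $f\colon X\to Y$ a perfect
surjection. Then there is a dense $G_\delta$-set of maps
$g\in C(X,M)$ for which $g|f^{-1}(y)$ is a Krasinkiewicz map for
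every $y\in Y$.
\end{thm}

The Krasinkiewicz property was proved for $1$-manifolds by
Krasinkiewicz \cite{kr1} (see also \cite{ll}), and for compact
polyhedra, $1$-dimensional Peano continua and Menger manifolds by
Matsuhashi \cite{m}. Matsuhashi and Valov \cite{mv} added arbitrary
polyhedra and N\"obeling manifolds. They also showed that the
property is a local one among complete $ANR$'s.

For Bing maps there is one obvious restriction. If $z$ is an isolated
point of $M$, the constant map $\I\to\{z\}$ is isolated in $C(\I,M)$
and is not a Bing map. No other restriction is needed.

\begin{thm}\label{T2}
Let $M$ be any complete $ANR$-space without isolated points and
$f\colon X\to Y$ a perfect surjection. Then there is a dense
$G_\delta$-set of maps $g\in C(X,M)$ for which $g|f^{-1}(y)$ is both
a Bing map and a Krasinkiewicz map for every $y\in Y$.
\end{thm}

Levin \cite{lev} proved that $\I$ is free. Krasinkiewicz \cite{kr}
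proved this for manifolds of positive dimension and for products with
a free factor, and he raised several questions about the extent of
the class of free spaces. Song and Tymchatyn \cite{st} showed that it
contains cones, locally free $ANR$'s, polyhedra without isolated
points, $1$-dimensional Peano continua and Menger manifolds. The
later paper \cite{v2} extends (V) to more general maps $f$ and to
compact targets which need not be $ANR$'s, but still assumes that $M$
is a free or Krasinkiewicz space.

An arbitrary $ANR$ has no local cone or product structure. To our
knowledge, neither property had been established even for all
finite-dimensional compact $ANR$'s without isolated points. The new
content of Theorems \ref{T1} and \ref{T2} is therefore the case of a
compact domain, from which they follow by (V). We prove that case for
a larger class of targets.

\begin{thm}\label{T3}
Let $X$ be a compactum and $M$ a complete space. Suppose that either
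\begin{enumerate}
\item[(a)] $M$ is an $ANR$, or
\item[(b)] $M$ is $LC^{n-1}$ and $\min\{\dim X,\dim M\}\leq n$, for
some $n\geq 1$.
\end{enumerate}
Then the Krasinkiewicz maps form a dense $G_\delta$-subset of
$C(X,M)$. If $M$ has no isolated points, so do the Bing maps.
\end{thm}

Case (b) includes the results quoted above for $1$-dimensional Peano
continua and for Menger and N\"obeling manifolds.

The main step is Proposition \ref{key}. There the preimages of
finitely many small subsets of $M$ are contracted to points, one
after another. The number of contractions cannot be bounded in
advance, so the errors could accumulate. We prevent this by working
in an $n$-dimensional simplicial complex. After the first two
contractions, a point can leave its simplex only by passing to a
simplex of smaller dimension, and this happens at most $n$ times.
Sections 3 and 4 derive the theorems from Proposition \ref{key}, and
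Section 5 contains two applications.

We fix compatible metrics $\rho$ on $M$ and $d$ on $X$. The symbols
$B(A,r)$ and $\overline B(A,r)$ denote the open and the closed
$r$-neighborhood of a point or a set $A$. A basic neighborhood of $g$
in the source limitation topology consists of the maps $h$ with
$\rho(h(x),g(x))<\alpha(x)$ for all $x$, where
$\alpha\colon X\to(0,1]$ is continuous. For compact $X$ this is the
topology of uniform convergence. For complete $M$ the space $C(X,M)$
is a Baire space.

\section{Deformations of maps into $LC^{n-1}$-spaces}

Recall that $M$ is $LC^{n-1}$ if every neighborhood $U$ of a point
contains a neighborhood $U'$ of that point such that all maps
$\mathbb S^j\to U'$, $0\leq j<n$, extend to maps of the $(j+1)$-ball
into $U$. An $ANR$ is $LC^{n-1}$ for every $n$.

Let us call a map $g\colon X\to M$ of a compactum {\em admissible}
if, for some $n\geq 1$, the space $M$ is $LC^{n-1}$ and $g$ factors
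through a compactum of dimension $\leq n$. Under the hypotheses of
Theorem \ref{T3} the admissible maps are dense in $C(X,M)$. Indeed,
in case (b) every map is admissible. In case (a), embed $X$ in the
Hilbert cube, extend $g$ over a neighborhood of $X$, and compose the
extension with the projection of $X$ into a face of large finite
dimension.

For a finite set $V$, let $\Delta$ be the geometric simplex with
vertex set $V$, and let $\langle\sigma\rangle$ be the face spanned by
$\sigma\subset V$. A point $y\in\Delta$ has barycentric coordinates
$y_v$, $v\in V$, and its {\em carrier} is $\car y=\{v:y_v>0\}$. We
write $|\sigma|$ for the cardinality of $\sigma$. A subcomplex $R$ of
$\Delta$ is identified with its polyhedron, and $R^{(j)}$ is its
$j$-skeleton.

The first lemma is the usual extension of partial realizations, with
an estimate which does not depend on the set of vertices.

\begin{lem}\label{real}
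Let $M$ be $LC^{n-1}$, $n\geq 1$, and let $K\subset M$ be compact.
There exist $a>0$ and a non-decreasing function
$\omega\colon[0,a]\to[0,\infty)$ with $\lim_{t\to 0}\omega(t)=0$
having the following property. Let $V\subset K$ be finite, and let
$R\subset\Delta$ be the union of all $\langle\sigma\rangle$ with
$|\sigma|\leq n+1$ and $\diam\sigma\leq a$. Then there is a map
$\varphi\colon R\to M$ such that:
\begin{itemize}
\item $\varphi(v)=v$ for $v\in V$, and $\varphi$ embeds every edge of
$R$;
\item $\diam\varphi(\langle\sigma\rangle)\leq\omega(\diam\sigma)$ for
every simplex $\langle\sigma\rangle$ of $R$.
\end{itemize}
Here all diameters are taken in $M$.
\end{lem}

\begin{proof}
Let $\lambda(t)$ be the infimum of the numbers $r>0$ such that, for
all $v\in K$ and $j<n$, each map $\mathbb S^j\to\overline B(v,t)$
extends to a map of the ball into $\overline B(v,r)$. We put
$\inf\varnothing=\lambda(\infty)=\infty$. The function $\lambda$ is
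non-decreasing. Since $K$ is compact and $M$ is $LC^{n-1}$, we have
$\lambda(t)\to 0$ as $t\to 0$. Define
$$\omega_0(t)=0,\qquad
\omega_{j+1}(t)=\omega_j(t)+2t+2\lambda\big(t+\omega_j(t)\big).$$
These functions are non-decreasing and tend to $0$ with $t$. Let
$\omega=\omega_n$ and choose $a>0$ with $\omega(a)<\infty$.

We construct $\varphi$ by induction on the skeleta, so that the
required estimate holds on $R^{(j)}$ with $\omega_j$ in place of
$\omega$. Let $\langle\sigma\rangle$ be a $(j+1)$-simplex of $R$,
$t=\diam\sigma>0$ and $v\in\sigma$. The boundary of
$\langle\sigma\rangle$ is mapped into $\overline B(v,t+\omega_j(t))$.
Hence $\varphi$ extends over $\langle\sigma\rangle$ with values in
$\overline B\big(v,t+\lambda(t+\omega_j(t))\big)$, a set of diameter
at most $\omega_{j+1}(t)$. When $j=0$, we replace the resulting path
by an arc which lies in its image and has the same end-points.
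\end{proof}

\begin{lem}\label{cover}
Let $C$ be a compactum, $\Gamma\subset C$ a closed set with
$\dim\Gamma\leq 1$, $V\subset\Gamma$ a finite set and $\eta>0$. Then
$C$ has an open cover $U_1,\dots,U_k$, $k\geq 2$, such that:
\begin{itemize}
\item each $U_l$ is the union of finitely many disjoint open sets of
diameter $<\eta$, called the pieces of $U_l$;
\item $U_2\cap V=\varnothing$, and $U_l\cap\Gamma=\varnothing$ for
$l\geq 3$.
\end{itemize}
\end{lem}

\begin{proof}
By the decomposition theorem \cite{en}, $\Gamma=Z_1\cup Z_2$ with
$\dim Z_i\leq 0$. Adding finitely many points preserves this
inequality, so we may assume that $V\subset Z_1$. Take a finite open
cover $\{O_j\}$ of $C$ of mesh $<\eta$. For $i=1,2$, partition $Z_i$
into relatively clopen sets $Z_{ij}\subset O_j$. For fixed $i$ these
sets are mutually separated, so they have disjoint open neighborhoods
$O_{ij}\subset O_j$. Put $U_1=\bigcup_jO_{1j}$ and
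$U_2=\bigcup_jO_{2j}\setminus V$. Let $U_3,\dots,U_k$ be the sets
$O_j\setminus\Gamma$.
\end{proof}

The next lemma is responsible for the drop in dimension.

\begin{lem}\label{push}
There is a map $s\colon\Delta\setminus\Delta^{(1)}\to\Delta$ such
that $\car s(y)\subset\car y$ and $|\car s(y)|\leq|\car y|-2$ for all
$y$.
\end{lem}

\begin{proof}
Order $V$ linearly. For $y\notin\Delta^{(1)}$, let $c(y)>0$ be the
third largest coordinate of $y$, counted with multiplicity. For
$0\leq t<c(y)$, let $b(y,t)\in\Delta$ be the first vertex of the set
$\sigma(y,t)=\{v:y_v>t\}$. Define
$$s(y)=\frac{1}{c(y)}\int_0^{c(y)}b(y,t)\,dt .$$
The function $c$ is continuous. If $t$ is not a coordinate of $y$,
then $\sigma(y',t)=\sigma(y,t)$ for all $y'$ near $y$. So $s$ is
continuous by dominated convergence. The sets $\sigma(y,t)$,
$0\leq t<c(y)$, form a chain of subsets of $\car y$, each with at
least three elements. There are at most $|\car y|-2$ such sets, and
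each contributes one vertex to $\car s(y)$.
\end{proof}

We come to the main step. For a homotopy $H$ we write
$H_t=H(\cdot,t)$.

\begin{pro}\label{key}
Let $g\colon X\to M$ be admissible and $\e>0$. Then there are a
homotopy $H\colon X\times\I\to M$ and closed sets $D,N\subset X$ with
$D\subset\Int N$ such that:
\begin{enumerate}
\item[(1)] $\rho(H_t(x),g(x))<\e$ for all $x\in X$ and $t\in\I$;
\item[(2)] for every $z\in M$ there is $t\in\I$ with
$H_t^{-1}(z)\subset D$;
\item[(3)] the set $H_1(N)$ is finite.
\end{enumerate}
\end{pro}

\begin{proof}
Let $n$ be as in the definition of an admissible map. Take $a$ and
$\omega$ from Lemma \ref{real} for $K=g(X)$. Choose $\delta_0>0$ so
small that the numbers
$$\delta_{i+1}=\delta_i+2\omega(2\delta_i)+\delta_0,
\qquad 0\leq i\leq n+2,$$
are defined and $\delta_{n+3}<\min\{\e,a/2\}$. Let $V\subset K$ be a
finite set with $K\subset B(V,\delta_0)$, and let
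$\varphi\colon R\to M$ be given by Lemma \ref{real}.

For $x\in X$ and $l\geq 0$, let $R_l(x)$ be the union of all faces
$\langle\sigma\rangle$ of $\Delta$ with $1\leq|\sigma|\leq n+1$ and
$$\sigma\subset
\begin{cases}
B(g(x),\delta_l)&\mbox{if $l\leq 2$},\\
B(g(x),\delta_{n+3-|\sigma|})&\mbox{if $l\geq 3$}.
\end{cases}$$
Since the $\delta_i$ increase, these conditions pass to non-empty
subsets of $\sigma$. Moreover,
$$R_0(x)\subset R_1(x)\subset R_2(x)\subset R_3(x)=R_4(x)=\dots
\subset R,$$
where the last inclusion holds because $2\delta_{n+2}<a$. For every
$l$ and every $y\in R_l(x)$ we have
\begin{equation}\label{close}
\rho(\varphi(y),g(x))<\delta_{n+2}+\omega(2\delta_{n+2})<\e.
\end{equation}

Since $g$ factors through a compactum of dimension $\leq n$, the
cover $\{g^{-1}(B(v,\delta_0)):v\in V\}$ of $X$ has a subordinate
partition of unity $\{\xi_v\}$ with at most $n+1$ functions non-zero
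at any point. The map $f_0(x)=\sum_v\xi_v(x)v$ then satisfies
$f_0(x)\in R_0(x)$ for all $x$. We shall deform $f_0$ in finitely
many steps.

Put $C=\varphi(R)$ and $\Gamma=\varphi(R^{(1)})$. The set $\Gamma$ is
a finite union of arcs and points, so $\dim\Gamma\leq 1$. Choose
$\eta\in(0,\delta_0)$ smaller than the distance between any two
distinct points of $V$, and let $U_1,\dots,U_k$ be given by Lemma
\ref{cover}. Take closed sets $A_l\subset U_l$ which cover $C$. Take
also maps $\theta_l\colon C\to\I$ such that $\theta_l=1$ on a
neighborhood of $A_l$ in $C$ and the closed support $F_l$ of
$\theta_l$ lies in $U_l$. By sending each piece of $U_l$ to a point
of $V$ at minimal distance from that piece, we obtain a locally
constant map $p_l\colon U_l\to V$ with
\begin{equation}\label{near}
\rho(z,p_l(z))\leq\rho(z,V)+\delta_0,\qquad z\in U_l.
\end{equation}

Next, there are maps $s_l\colon\varphi^{-1}(F_l)\to R$ such that
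$\car s_l(y)\subset\car y$ and
\begin{equation}\label{drop}
|\car s_l(y)|\leq
\begin{cases}
n&\mbox{if $l=1,2$},\\
|\car y|-2&\mbox{if $l\geq 3$}.
\end{cases}
\end{equation}
For $l\geq 3$ the set $\varphi^{-1}(F_l)$ misses $R^{(1)}$, and we
use Lemma \ref{push}. Let $l\leq 2$. The image of an $n$-simplex of
$R$ is connected and contains two points of $V$, so it is not
contained in $U_l$. Hence the closed set $\varphi^{-1}(F_l)$ omits an
interior point of each $n$-simplex. Let $s_l$ be the radial
projection from these points into $R^{(n-1)}$, equal to the identity
on $R^{(n-1)}$.

For $y\in\varphi^{-1}(F_l)$, let $\gamma_l(y,\cdot)\colon\I\to\Delta$
be the path which runs linearly from $y$ to $s_l(y)$ on $[0,1/2]$,
and linearly from $s_l(y)$ to the vertex $p_l(\varphi(y))$ on
$[1/2,1]$. The map $\gamma_l$ is continuous.

\medskip
\textit{Claim. If $y\in R_{l-1}(x)\cap\varphi^{-1}(F_l)$, then the
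path $\gamma_l(y,\cdot)$ lies in $R_l(x)$.}
\medskip

The first half of the path lies in
$\langle\car y\rangle\subset R_{l-1}(x)$. The second half lies in
$\langle\sigma\rangle$, where $\sigma=\car s_l(y)\cup\{p_l(z)\}$ and
$z=\varphi(y)$. Suppose that $\car y\subset B(g(x),\delta_i)$ with
$i\leq n+2$, and let $v\in\car y$. Then
$\rho(z,v)\leq\omega(2\delta_i)$, and \eqref{near} gives
$\rho(z,p_l(z))\leq\omega(2\delta_i)+\delta_0$. Thus
$\rho(p_l(z),g(x))<\delta_{i+1}$, and so
$\sigma\subset B(g(x),\delta_{i+1})$.

If $l\leq 2$, we can take $i=l-1$, and $|\sigma|\leq n+1$ by
\eqref{drop}. If $l\geq 3$, we can take $i=n+3-|\car y|$, because
$y\in R_3(x)$. In this case \eqref{drop} gives
$|\sigma|\leq|\car y|-1$, whence $i+1\leq n+3-|\sigma|$. In both
cases $\langle\sigma\rangle\subset R_l(x)$, and the claim is proved.

\medskip
Define $h_l\colon R\times\I\to\Delta$ by
$$h_l(y,t)=
\begin{cases}
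\gamma_l\big(y,t\,\theta_l(\varphi(y))\big)
 &\mbox{if $\varphi(y)\in F_l$},\\
y&\mbox{if $\theta_l(\varphi(y))=0$}.
\end{cases}$$
The two formulas are given on closed sets and agree on their
intersection, so $h_l$ is continuous. Put
$f_l(x)=h_l(f_{l-1}(x),1)$ for $l=1,\dots,k$. By the claim and
induction, these maps are well defined and
$h_l(f_{l-1}(x),t)\in R_l(x)$ for all $x$ and $t$. Let $H$ be the
concatenation of the homotopies
$$(x,t)\mapsto\varphi\big(h_l(f_{l-1}(x),t)\big),\qquad
l=1,\dots,k.$$
It passes through $\varphi\circ f_0,\dots,\varphi\circ f_k=H_1$, and
it satisfies (1) by \eqref{close}. Finally, let
$$D=\bigcup_{l=1}^k(\varphi\circ f_{l-1})^{-1}(A_l),\qquad
N=\bigcup_{l=1}^k(\theta_l\circ\varphi\circ f_{l-1})^{-1}(1).$$
These sets are closed and $D\subset\Int N$.

If $z\notin C$, then $H_0^{-1}(z)=\varnothing$. If $z\in C$, then
$z\in A_l$ for some $l$, and
$(\varphi\circ f_{l-1})^{-1}(z)\subset D$. This proves (2). If
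$x\in N$, then $f_l(x)\in V$ for some $l\geq 1$. For $j\geq 2$ the
set $F_j$ misses $V$, so $h_j$ does not move the vertices. Therefore
$f_k(x)=f_l(x)$. Hence $H_1(N)\subset V$, which proves (3).
\end{proof}

Condition (2) will be used through the following observation.

\begin{lem}\label{barrier}
Let $W$ be an open subset of a compactum $X$ and
$G\colon W\times\I\to M$ a homotopy with
$\bigcap_{t\in\I}G_t(W)=\varnothing$. Let $\tau\colon X\to\I$ be a
map whose closed support $\supp\tau$ lies in $W$. Suppose that
$h\colon X\to M$ satisfies $h(x)=G(x,\tau(x))$ for $x\in\supp\tau$.
Then $h$ is not constant on any continuum which meets both
$\tau^{-1}(0)$ and $\tau^{-1}(1)$.
\end{lem}

\begin{proof}
Let $L$ be such a continuum. The compact set $\tau(L\cap\supp\tau)$
contains $(0,1]$, so it equals $\I$. Thus $h(L)$ meets $G_t(W)$ for
every $t$, and $h(L)$ cannot be a single point.
\end{proof}

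\section{Parametric Krasinkiewicz maps}

In this section we prove the first assertion of Theorem \ref{T3} and
deduce Theorem \ref{T1}. Let $X$ and $M$ be as in Theorem \ref{T3}.
For $g\in C(X,M)$ and $x\in X$, denote by $C(x,g)$ the component of
$g^{-1}(g(x))$ which contains $x$. Given disjoint closed sets
$E,F\subset X$ and $j\geq 1$, let $\mathcal K(E,F,j)$ consist of the
maps $g\in C(X,M)$ with the following property:

\begin{itemize}
\item Every continuum $L\subset E$ with $\diam g(L)\geq 1/j$ contains
a point $x$ such that $C(x,g)\cap F=\varnothing$.
\end{itemize}

Fix a countable base of $X$, and let $\mathcal F$ be the family of
finite unions of closures of its members. Any two disjoint closed
subsets of $X$ lie in disjoint members of $\mathcal F$. The next
lemma is a variant of \cite[Propositions 2.1 and 2.4]{mv}, and its
proof follows the arguments given there.

\begin{lem}\label{Kopen}
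The sets $\mathcal K(E,F,j)$ are open. Their intersection over all
disjoint $E,F\in\mathcal F$ and all $j\geq 1$ is the set of
Krasinkiewicz maps.
\end{lem}

\begin{proof}
Let $g_i\to g$, where $g_i\notin\mathcal K(E,F,j)$ is witnessed by a
continuum $L_i$. We may assume that the $L_i$ converge in the
Hausdorff metric to a continuum $L\subset E$. Then
$\diam g(L)\geq 1/j$. Given $x\in L$, choose $x_i\in L_i$ with
$x_i\to x$. A subsequence of the continua $C(x_i,g_i)$ converges to a
continuum which contains $x$, meets $F$ and lies in a fiber of $g$.
So $g\notin\mathcal K(E,F,j)$, and the first assertion follows.

A Krasinkiewicz map clearly belongs to every $\mathcal K(E,F,j)$.
Conversely, let $g$ belong to the intersection, and let $L_1$ be a
continuum on which $g$ is not constant. We construct continua
$L_1\supset L_2\supset\dots$ on which $g$ is not constant, such that
$C(x,g)\subset B(L_m,1/m)$ for all $x\in L_{m+1}$.

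Suppose $L_m$ is given. The components of the fibers of $g$ form an
upper semi-continuous decomposition of $X$, so the set
$$O=\{x\in X:C(x,g)\subset B(L_m,1/m)\}$$
is open. Taking disjoint members of $\mathcal F$ which contain $L_m$
and $X\setminus B(L_m,1/m)$, we find a point $x_0\in L_m\cap O$.
Choose an open set $O'$ with
$C(x_0,g)\subset O'\subset\overline{O'}\subset O$, and let $L_{m+1}$
be the component of $L_m\cap\overline{O'}$ containing $x_0$. Either
$L_{m+1}=L_m$ or, by the boundary bumping theorem, $L_{m+1}$ contains
a point outside $O'$. In both cases $g$ is not constant on $L_{m+1}$.

For $x\in\bigcap_mL_m$ we obtain $C(x,g)\subset L_1$. Hence $g$ is a
Krasinkiewicz map.
\end{proof}

\begin{pro}\label{Kdense}
Each set $\mathcal K(E,F,j)$ is dense in $C(X,M)$.
\end{pro}

\begin{proof}
Let $g$ be admissible and $0<\e<1/(4j)$. Take $H$, $D$ and $N$ from
Proposition \ref{key}. The closed sets $E\setminus\Int N$ and
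$D\cup F$ are disjoint. So there is a map $\tau\colon X\to\I$ which
equals $1$ on the first and whose support misses the second. The map
$h(x)=H(x,\tau(x))$ is $\e$-close to $g$. We show that
$h\in\mathcal K(E,F,j)$.

Let $L\subset E$ be a continuum with $\diam h(L)\geq 1/j$. If $L$
were contained in $N$, the finite connected set $H_1(L)$ would be a
point. Since $h$ is $2\e$-close to $H_1$, this would give
$\diam h(L)\leq 4\e<1/j$. So there is $x\in L\setminus N$, and
$\tau(x)=1$. By Proposition \ref{key}(2), we have
$\bigcap_tH_t(X\setminus D)=\varnothing$. Lemma \ref{barrier}, with
$W=X\setminus D$, now shows that $C(x,h)$ misses $\tau^{-1}(0)$. In
particular, it misses $F$.
\end{proof}

By Lemma \ref{Kopen}, Proposition \ref{Kdense} and the Baire theorem,
the Krasinkiewicz maps form a dense $G_\delta$-subset of $C(X,M)$.
This is the first assertion of Theorem \ref{T3}. In particular, every
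complete $ANR$ is a Krasinkiewicz space, and Theorem \ref{T1} follows
from (V).

\section{Parametric Bing maps}

We now complete the proof of Theorem \ref{T3} and deduce Theorem
\ref{T2}. Let $X$ and $M$ be as in Theorem \ref{T3}, and suppose that
$M$ has no isolated points. As in the classical constructions of Bing
\cite{b} and Levin \cite{lev}, we make the fibers crooked with
respect to one test at a time. Here the crookedness is forced by two
disjoint barriers supplied by Lemma \ref{barrier}.

For a map $u\colon X\to\mathbb R$, let $\mathcal B(u)$ consist of the
maps $g\in C(X,M)$ such that no fiber of $g$ contains two
intersecting continua $K_0,K_1$ with
\begin{equation}\label{straight}
\begin{aligned}
&\min u(K_0)\leq 0,\qquad \max u(K_0)\leq 5,\\
&\min u(K_1)\geq 2,\qquad \max u(K_1)\geq 7.
\end{aligned}
\end{equation}

\begin{lem}\label{Bopen}
The sets $\mathcal B(u)$ are open. If $\{u_j\}_{j\geq 1}$ is dense in
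$C(X,\mathbb R)$, then $\bigcap_j\mathcal B(u_j)$ is the set of Bing
maps.
\end{lem}

\begin{proof}
Let $g_i\to g$ with $g_i\notin\mathcal B(u)$. After passing to a
subsequence, the corresponding pairs of continua converge. The limit
continua intersect, lie in one fiber of $g$ and satisfy
\eqref{straight}. So $\mathcal B(u)$ is open.

If \eqref{straight} holds, neither of $K_0,K_1$ contains the other.
Hence a Bing map belongs to every $\mathcal B(u)$. If $g$ is not a
Bing map, some fiber contains intersecting continua $K_0,K_1$ with
points $x_i\in K_i\setminus K_{1-i}$. For $c>0$ the function
$$w(x)=7/2+c\big(d(x,K_0)-d(x,K_1)\big)$$
is at most $7/2$ on $K_0$ and at least $7/2$ on $K_1$. For large $c$
we also have $w(x_0)\leq-1$ and $w(x_1)\geq 8$. Any $u_j$ which is
$1$-close to $w$ satisfies \eqref{straight}, so
$g\notin\mathcal B(u_j)$.
\end{proof}

\begin{pro}\label{Bdense}
Each set $\mathcal B(u)$ is dense in $C(X,M)$.
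\end{pro}

\begin{proof}
Let $g$ be admissible and $\e>0$. Take $H$, $D$ and $N$ from
Proposition \ref{key}, and put $W_0=X\setminus D$ and $W_1=\Int N$.
Let $G^0$ be the restriction of $H$ to $W_0\times\I$.

Since $M$ is $LC^0$ and has no isolated points, each point $z$ of the
finite set $H_1(N)$ can be joined by a path in $B(z,\e)$ to a point
outside $H_1(N)$. Let $G^1\colon W_1\times\I\to M$ be the homotopy
which first follows $H$ and then follows these paths. Two stages of
$G^1$ have disjoint images. Thus, for $i=0,1$, the homotopy $G^i$
starts at $H_0|W_i$, stays $2\e$-close to $g|W_i$, and satisfies
$\bigcap_tG^i_t(W_i)=\varnothing$.

Choose a map $v\colon X\to[0,3]$ with $v=3$ on $D$ and $v=0$ outside
$W_1$. Consider the following closed subsets of $X$:
\begin{align*}
E_0&=\{2\leq u\leq 6,\ v=2\}\cup\{u=6,\ v\leq 2\},\\
E_1&=\{1\leq u\leq 5,\ v=1\}\cup\{u=1,\ v\geq 1\}.
\end{align*}
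They are disjoint, and $E_i\subset W_i\cap\{0<u<7\}$. Take maps
$\tau_0,\tau_1\colon X\to\I$ with disjoint supports such that
$\tau_i=1$ on $E_i$ and $\supp\tau_i\subset W_i\cap\{0<u<7\}$. Define
$$h(x)=
\begin{cases}
G^i(x,\tau_i(x))&\mbox{if $x\in\supp\tau_i$, $i=0,1$},\\
H_0(x)&\mbox{if $\tau_0(x)=\tau_1(x)=0$}.
\end{cases}$$
Then $h$ is continuous and $2\e$-close to $g$. We show that
$h\in\mathcal B(u)$.

Suppose that a fiber of $h$ contains intersecting continua $K_0,K_1$
satisfying \eqref{straight}. The continuum $K_0\cup K_1$ contains a
point with $u\leq 0$, where both $\tau_i$ vanish. By Lemma
\ref{barrier}, it misses $E_0\cup E_1$. Since $u\leq 5$ on $K_0$ and
$K_0\cap E_1=\varnothing$, we have
$$K_0\cap\{u\geq 1,\ v\geq 1\}=K_0\cap\{u>1,\ v>1\}.$$
This set is closed and open in $K_0$, and it omits the points with
$u\leq 0$. Hence it is empty. Likewise, since $u\geq 2$ on $K_1$ and
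$K_1\cap E_0=\varnothing$, we have
$$K_1\cap\{u\leq 6,\ v\leq 2\}=K_1\cap\{u<6,\ v<2\}.$$
This set omits the points of $K_1$ with $u\geq 7$, so it is empty as
well. A point $x\in K_0\cap K_1$ satisfies $2\leq u(x)\leq 5$.
Therefore $v(x)<1$ and $v(x)>2$, a contradiction.
\end{proof}

Lemma \ref{Bopen}, Proposition \ref{Bdense} and the Baire theorem
give the second assertion of Theorem \ref{T3}. In particular, every
complete $ANR$ without isolated points is free. To obtain Theorem
\ref{T2}, intersect the dense $G_\delta$-set which (V) provides for
Bing maps with the one from Theorem \ref{T1}.

Completeness enters the proof of Theorem \ref{T3} only through the
Baire theorem. For an $ANR$ which is not completely metrizable, the
open sets considered above are still dense, but we do not settle
whether their intersections are.

\section{Some applications}

For a $CW$-complex $K$, the inequality $\edim Z\leq K$ means that $K$
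is an absolute extensor for $Z$, and $\edim f\leq K$ means that this
holds for all fibers of $f$. For $M=\I$, conclusion (1) below is due
to Levin and Lewis \cite{ll} in the compact case and to Valov
\cite[Theorem 4.2]{v1} in general. Theorem \ref{T2} makes their
argument available for all complete $ANR$'s without isolated points.

\begin{thm}
Let $M$ be a complete $ANR$-space without isolated points and
$f\colon X\to Y$ a perfect surjection with $\edim f\leq K$. Then
there is a dense $G_\delta$-set of maps $g\in C(X\times\I,M)$ such
that, for each $y\in Y$, the restriction
$g_y=g|(f^{-1}(y)\times\I)$ has the following properties:
\begin{enumerate}
\item[(1)] $\edim g_y\leq K$;
\item[(2)] the union $A_y$ of all non-degenerate components of the
fibers of $g_y$ satisfies $\edim A_y\leq K$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{T2} to the perfect map $(x,t)\mapsto f(x)$. We
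obtain a dense $G_\delta$-set of maps $g$ for which all $g_y$ are
Bing and Krasinkiewicz maps. A fiber $Z$ of such a $g_y$ contains no
arc, so the projection $Z\to f^{-1}(y)$ is light. For a light map
$Z\to Z'$ of compacta, $\edim Z'\leq K$ implies $\edim Z\leq K$
\cite{du}. This gives (1). By \cite[Proposition 3.5]{ll}, (1) implies
(2) for every Krasinkiewicz map of compacta.
\end{proof}

Case (b) of Theorem \ref{T3} also has a parametric version. We obtain
it by passing to a compact domain, as in \cite{v2}.

\begin{thm}
Let $M$ be an $LC^{n-1}$-compactum without isolated points, where
$n\geq 1$ and $\dim M\leq n$, and let $f\colon X\to Y$ be a perfect
surjection. Then every map $g\colon X\to M$ can be uniformly
approximated by maps whose restrictions to all fibers of $f$ are Bing
and Krasinkiewicz maps.
\end{thm}

\begin{proof}
By \cite[Proposition 9.1]{bp}, there is a map $e$ from $X$ to the
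Hilbert cube $Q$ which embeds every fiber of $f$. By Theorem
\ref{T3}, for each $\e>0$ there is a Bing and Krasinkiewicz map
$\phi\colon Q\times M\to M$ which is $\e$-close to the projection.
The map $h(x)=\phi(e(x),g(x))$ is $\e$-close to $g$. Up to a
homeomorphism of its domain, each $h|f^{-1}(y)$ is the restriction of
$\phi$ to a closed subset of $Q\times M$. Both properties pass to
such restrictions.
\end{proof}

\end{document}
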